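\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\E}{\mathbf E}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{\bf Relative simplicity of generic extensions\\ of zero entropy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic extension of a zero entropy action of a countably infinite amenable group is shown to create no new pairwise independent self-joinings, whatever self-joinings the base has. Over an ergodic base of positive entropy, every extension with non-atomic fibres creates them. Over a free base of zero entropy, the generic extension is relatively simple of all orders. As consequences we answer Ryzhikov's questions on the odd del Junco--Rudolph properties, multiple mixing, factors and roots of generic extensions.

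Bibliography: 20 titles.

\smallskip
Key words and phrases: \emph{generic extensions, pairwise independent self-joinings, relative simplicity, shuffling cocycles, amenable groups.}
\end{abstract}

\section{Introduction}

Let $S$ be a measure-preserving action $x\mapsto gx$ of a countably infinite amenable group $G$ on a standard probability space $(X,\B,\mu)$, possibly with atoms. The case $G=\Z$ is that of a single automorphism. As the fibre we take the group $Y=\{0,1\}^{\N}$ with Haar measure $m$, and we put $Z=X\times Y$, $\bar\mu=\mu\otimes m$. The space $Ext(S)$ of \emph{extensions} of $S$ consists of the actions
$$R_g(x,y)=(gx,\,C(g,x)y),\qquad g\in G,$$
where $C$ is a measurable cocycle with values in $Aut(m)$. It is a Polish space for convergence of each $R_g$ in the Halmos metric, which is the same as convergence of each $C(g,\cdot)$ in measure. A property is \emph{generic} if it holds on a dense $G_\delta$-subset of $Ext(S)$. A property of $S$ is \emph{stable} if its generic extension has it too.

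The stable properties of automorphisms include the $K$-property and Bernoullicity \cite{GTW}, mixing and singularity of the spectrum \cite{R2}. A free ergodic action is isomorphic to its generic extension exactly when its entropy is positive \cite{AGTW}, \cite{Lott}. An action has the \emph{JR-property} of del Junco and Rudolph \cite{JR} if its pairwise independent self-joinings of all orders are product measures. Ryzhikov \cite{R1} proved that this property of an automorphism is stable. He asked about the stability of its odd variants and of multiple mixing, and about the factors and roots of a generic extension; see also \cite{R2}, \cite{R3}.

The theorem of \cite{R1} says nothing about a base that has nontrivial pairwise independent self-joinings, such as a rotation or Ledrappier's $\Z^2$-action \cite{Led}. Our aim is to remove the hypothesis on the joinings of the base. A self-joining $\nu$ of $R$ of order $n$ projects to a self-joining $\lambda$ of $S$, its \emph{base}. We call $\nu$ \emph{relatively independent} if $\nu=\lambda\otimes m^n$. We say that $R$ has the \emph{relative JR-property} if a self-joining of $R$ of any order is relatively independent as soon as all its projections to pairs of coordinates are.

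\begin{theorem}\label{main}
For an ergodic action $S$ the following are equivalent:

{\rm(i)} $h(S)=0$;

{\rm(ii)} a generic $R\in Ext(S)$ has the relative JR-property;

{\rm(iii)} at least one $R\in Ext(S)$ has the relative JR-property.

\noindent The implication {\rm(i)$\Rightarrow$(ii)} does not require ergodicity.
\end{theorem}

No freeness is assumed here. For $n>r\ge2$, an action has the property $S(r,n)$ if the product measure is its only self-joining of order $n$ in which any $r$ coordinates are independent.

\begin{corollary}\label{cor}
If $h(S)=0$, the pairwise independent self-joinings of a generic extension are exactly the measures $\lambda\otimes m^n$, where $\lambda$ is a pairwise independent self-joining of $S$. For arbitrary actions of $G$, every property $S(r,n)$ is stable, and so is the JR-property.
\end{corollary}

Over a free base we can describe all ergodic self-joinings, not only the pairwise independent ones. The description is the relative form of simplicity of all orders \cite{JR}.

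\begin{theorem}\label{simple}
Let $S$ be free and $h(S)=0$. For a generic $R\in Ext(S)$, every ergodic self-joining of $R$, of any order $n$, has the following form. The set $\{1,\dots,n\}$ splits into blocks. If $i,j$ lie in one block, then
$$y_j=\sigma_{ij}(x_i,x_j)\,y_i\quad\text{a.e.}$$
for a measurable map $\sigma_{ij}:X^2\to Aut(m)$. If one index $i$ is chosen in each block, then, given $x_1,\dots,x_n$, the chosen $y_i$ are independent and have law $m$.
\end{theorem}

In these theorems one generic set serves all self-joinings of the base, of which there may be uncountably many. If the base joining is fixed in advance, entropy plays no role. Call a self-joining of $S$ \emph{separated} if the points $x_1,\dots,x_n$ almost surely lie in pairwise distinct orbits.

\begin{theorem}\label{fixed}
Let $S$ be free, of any entropy, and let $\lambda$ be a separated self-joining of $S$ of order $n$. For a generic $R$, the only self-joining of $R$ with base $\lambda$ is $\lambda\otimes m^n$.
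\end{theorem}

For $\lambda=\mu^2$ this says that a generic extension is \emph{confined} in the sense of Benzoni \cite{B}. He showed that confined extensions of automorphisms lift multiple mixing and the JR-property, and he noted that Robinson's generic flow extensions of weakly mixing systems are confined. A related result is \cite[Theorem 7.2]{R2}: a generic extension of a weakly mixing automorphism has no nontrivial factor independent of the base.

In place of the local rigidity of cocycles used in \cite{R1}, our tool is a symmetry of conditional measures that we call \emph{shuffling}. In \S3 we deduce the structure of joinings from it. The cube construction used there is a relative version of the passage to joinings of order four in King \cite{K} and Ryzhikov \cite{R93}. In \S4 we obtain shuffling by a random perturbation of the cocycle. The idea that a perturbed cocycle can exceed the complexity of a zero entropy base comes from \cite{AGTW}, \cite{Lott} and \cite[\S6]{R2}. Applications are given in \S5.

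\section{The del Junco--Rudolph property and entropy}

The JR-property is the conjunction of all the properties $S(r,n)$. King \cite{K} showed that it follows from $S(2,4)$. The odd properties $S(2k,2k+1)$ are strictly weaker for some noncommutative groups \cite{R96}. In this section we prove the negative half of Theorem \ref{main}. Part (a) below is well known for free actions.

\begin{theorem}\label{positive}
{\rm(a)} An action with a property $S(r,n)$ is ergodic and has zero entropy.

{\rm(b)} If $S$ is ergodic and $h(S)>0$, then every $R\in Ext(S)$ has a pairwise independent self-joining of order $3$ that is not relatively independent.
\end{theorem}

We use the relative Sinai theorem \cite{DP}, \cite{Se}. It states that if a free ergodic action of an amenable group has entropy greater than $H(p)$ relative to a factor $\mathcal A$, then it has a Bernoulli factor with base distribution $p$ that is independent of $\mathcal A$. The next lemma reduces matters to free actions.

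\begin{lemma}\label{kernel}
For an ergodic action of $G$ on $\Omega$ with positive entropy there is a finite normal subgroup $N$ such that $G/N$ acts on $\Omega/N$ freely and with positive entropy.
\end{lemma}

\begin{proof}
An ergodic action of positive entropy has finite stabilizers \cite{M}. There are only countably many finite subgroups, so the law of the stabilizer, being ergodic under conjugation, is carried by one finite conjugacy class. By Dietzmann's lemma (a finite conjugation-invariant set of torsion elements generates a finite group), this class generates a finite normal subgroup $N$. For a.e.\ $\omega$, the inclusion $g\omega\in N\omega$ implies $g\in N$, which gives freeness. The finite-to-one extension $\Omega\to\Omega/N$ adds no entropy.
\end{proof}

\head{A family of joinings.} Consider an action on $\Omega$ and a real function $b\ne0$ with $|b|\le1$ and zero mean, of one of two kinds:
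\begin{itemize}
\item $b$ is invariant;
\item $b$ is invariant under a finite normal subgroup $N$, and the variables $b(g\omega)$, $gN\in G/N$, are independent and take the values $0,1,-1$ with probabilities $p=(1-2\delta,\delta,\delta)$.
\end{itemize}
In the first case let $\nu$ have density $1+b(\omega_1)\cdots b(\omega_n)$ with respect to the product measure on $\Omega^n$. In the second case, join $n$ copies of the Bernoulli factor by using the density $1+b_1\cdots b_n$ with respect to $p^n$ independently at each site of $G/N$. Let $\nu$ be the relatively independent extension of this joining to $\Omega^n$. In both cases $\nu$ is a self-joining in which any $n-1$ coordinates are independent, and
\begin{equation}\label{corr}
\E_\nu\big(b(\omega_1)\cdots b(\omega_{n-1})\mid\omega_n\big)=\|b\|_2^{2(n-1)}\,b(\omega_n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{positive}]
(a) A non-ergodic action has a function of the first kind. An ergodic action of positive entropy has one of the second kind, by Lemma \ref{kernel} and Sinai's theorem. By (\ref{corr}), the resulting $\nu$ is not the product measure.

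(b) Suppose that all pairwise independent self-joinings of $R$ of order 3 are relatively independent. Let $b$ be a function of either kind on $Z$, and put $b^\circ=b-\E(b\mid x)$. Relative independence and (\ref{corr}) give
$$0=\int b(z_1)b(z_2)b^\circ(z_3)\,d\nu=\|b\|_2^4\,\|b^\circ\|_2^2 .$$
So every such $b$ depends only on $x$. In particular $R$ is ergodic. Apply Lemma \ref{kernel} to $R$.

Let $A\subset Z$ be an $N$-invariant set and $\mathcal A$ the factor it generates. If $\bar\mu(A)$ is small enough, $Z/N$ has positive entropy relative to $\mathcal A$. Then there is a function $b$ of the second kind whose process is independent of $\mathcal A$. For $A'\in\mathcal A$, the function $b'=(1-2\cdot 1_{A'})b$ is again of the second kind, because $p$ is symmetric. Hence $1_{A'}b^2=(b^2-bb')/2$ depends only on $x$.

Taking $A'=R_gA$ and translating back, we see that $A\cap R_g^{-1}\{b\neq0\}$ belongs to the base for every $g$. The union of these sets is $A$, so $A$ belongs to the base. Every $N$-invariant set is a finite union of small ones. Thus $X$ determines $Z/N$, and the map $Z\to X$ is at most $|N|$-to-one. This is impossible, since $m$ has no atoms.
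\end{proof}

Part (b) proves (iii)$\Rightarrow$(i) in Theorem \ref{main}, and (ii)$\Rightarrow$(iii) is Baire's theorem. Corollary \ref{cor} follows from (i)$\Rightarrow$(ii) and part (a). Indeed, the pair projections of a pairwise independent self-joining are relatively independent. Such a joining therefore equals $\lambda\otimes m^n$, and $\lambda$ inherits the independence of any $r$ coordinates.

\section{Shuffling cocycles have the relative JR-property}

A function or set \emph{has rank $q$} if it depends only on the first $q$ digits of its $Y$-coordinates. Let $K_q\subset Aut(m)$ be the finite group that permutes the $2^q$ initial words of length $q$ and leaves the other digits unchanged. These groups increase, and by Halmos's approximation theorem their union $K$ is dense in $Aut(m)$. We let $K$ act on $Y^k$ diagonally.

\begin{lemma}\label{Kinv}
Let $\theta$ be a $K$-invariant probability measure on $Y^k$. If the coordinates are $\theta$-almost surely distinct, then $\theta=m^k$. For $k=2$, every $K$-invariant $\theta$ is a convex combination of $m^2$ and the diagonal image of $m$.
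\end{lemma}

\begin{proof}
Let $u$ have finite rank and let $u_q$ be its average over $K_q$. Suppose that $y_1,\dots,y_k$ are distinct. For large $q$, the value $u_q(y_1,\dots,y_k)$ is the mean of $u$ over all $k$-tuples of distinct words of length $q$, so it tends to $\int u\,dm^k$. Since $\int u\,d\theta=\int u_q\,d\theta$, the first claim follows. For the second, restrict $\theta$ to the diagonal and to its complement.
\end{proof}

\head{Definition of shuffling.} Let $\lambda$ be a self-joining of $S$ of order $n\ge1$, and write $\omega=(x_1,\dots,x_n)$. Consider the probability measures on $X^n\times Y^k$ that project to $\lambda$, give each pair $(x_1,y_l)$ the law $\bar\mu$, and are invariant under
$$(\omega,y_1,\dots,y_k)\mapsto\big(g\omega,\ C(g,x_1)y_1,\dots,C(g,x_1)y_k\big),\qquad g\in G.$$
We say that $R$ is \emph{shuffling over $\lambda$} if, for every $k$ and every such measure, almost all its conditional measures $\theta_\omega$ on $Y^k$ are $K$-invariant. We say that $R$ is \emph{shuffling} if this holds over all self-joinings of $S$ of all orders. In that case any $x_i$ may take the place of $x_1$.

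\begin{theorem}\label{structure}
A shuffling extension has the relative JR-property, and its ergodic self-joinings have the form described in Theorem \ref{simple}.
\end{theorem}

Until the end of this section $R$ is shuffling, $\nu$ is a self-joining of $R$ with base $\lambda$, and $\nu_\omega$ are its conditional measures on $Y^n$. The case $k=1$ of the definition shows that
\begin{equation}\label{marg}
\text{each $y_i$ is independent of $\omega$.}
\end{equation}
So for $i\ne j$ we have Markov operators on $L_2(m)$,
$$(P_\omega u)(y_j)=\E_\nu\big(u(y_i)\mid\omega,y_j\big),\qquad P_{g\omega}\,U(g,x_i)=U(g,x_j)\,P_\omega,$$
where $U(g,x)u=u\circ C(g,x)^{-1}$. Let $\Theta$ be the orthogonal projection onto the constants. The case $k=2$ and Lemma \ref{Kinv} give the following. If $Q_\omega$ is a measurable family of Markov operators over any self-joining of $S$, then
\begin{equation}\label{comm}
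Q_{g\omega}U(g,x_i)=U(g,x_i)Q_\omega\ \text{ for all }g\quad\Longrightarrow\quad Q_\omega=a(\omega)I+(1-a(\omega))\Theta
\end{equation}
for an invariant function $a$ with values in $[0,1]$.

\begin{lemma}\label{pair}
If the projection of $\nu$ to the coordinates $i,j$ is relatively independent, then $y_i$ and $y_j$ are independent under almost every $\nu_\omega$.
\end{lemma}

\begin{proof}
Let $(\omega,\omega')$ be distributed according to the relatively independent square of $\lambda$ over $(x_i,x_j)$. This is a self-joining of $S$ of order $2n$, and (\ref{comm}) applies to the family $P_{\omega'}^*P_\omega$ over it. So for a real unit vector $u$ with zero mean,
$$(P_\omega u,P_{\omega'}u)=a(\omega,\omega')\ge0 .$$
The mean of the left side is $\E\,\|\E(P_\omega u\mid x_i,x_j)\|^2$, which is zero by hypothesis. Thus, given $(x_i,x_j)$, the vectors $P_\omega u$ and $P_{\omega'}u$ are independent, identically distributed and almost surely orthogonal. Their common law cannot have a nonzero point $v$ in its support, since both vectors would be close to $v$ with positive probability. Hence $P_\omega=\Theta$.
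\end{proof}

\begin{lemma}\label{cube}
If some of the coordinates $y_i$ are pairwise independent under almost every $\nu_\omega$, then they are jointly independent under almost every $\nu_\omega$.
\end{lemma}

\begin{proof}
We use induction on the number $d+1\ge3$ of these coordinates. Call them $y_1$ and $w=(w_1,\dots,w_d)$. By the inductive hypothesis, under $\nu_\omega$ the tuple $w$ has law $m^d$, and $y_1$ is independent of each proper subtuple of $w$. Let $\theta_{\omega,w}$ be the conditional law of $y_1$ given $(\omega,w)$.

Take independent $w^0,w^1$ with law $m^d$. For $e\in\{0,1\}^d$ put $w^e=(w_1^{e_1},\dots,w_d^{e_d})$. Given $w^0,w^1$, choose points $t_e$ independently with laws $\theta_{\omega,w^e}$. Let $\theta_\omega$ be the resulting law of $(t_e)_e$ on $Y^{2^d}$. The cocycles acting on the $w_l$ preserve $m$, so
$$\theta_{g\omega}=\big(C(g,x_1)\times\dots\times C(g,x_1)\big)\theta_\omega .$$
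For $e\ne e'$, the tuples $w^e$ and $w^{e'}$ share only a proper subtuple. Given that subtuple, $t_e$ and $t_{e'}$ are independent and have law $m$. So the points $t_e$ are almost surely distinct. By shuffling and Lemma \ref{Kinv}, $\theta_\omega=m^{2^d}$.

Let $u$ be a bounded real function with zero mean, and put $\varphi(w)=\int u\,d\theta_{\omega,w}$. For real $v_l$ with $|v_l|\le1$, applying the Cauchy--Schwarz inequality $d$ times gives the box norm inequality (see \cite{Go}; here $d\ge2$ is used)
$$\Big|\int\varphi(w)\prod_l v_l(w_l)\,dm^d\Big|^{2^d}\le\iint\prod_e\varphi(w^e)\,dm^d(w^0)\,dm^d(w^1).$$
The right side equals $\int\prod_e u(t_e)\,d\theta_\omega=0$. Hence $\varphi=0$, that is, $y_1$ is independent of $w$.
\end{proof}

\begin{lemma}\label{graph}
If $\nu$ is ergodic and of order $2$, then either it is relatively independent, or $y_2=\sigma(x_1,x_2)y_1$ a.e.\ for a measurable $\sigma:X^2\to Aut(m)$.
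\end{lemma}

\begin{proof}
Apply (\ref{comm}) to $P_\omega^*P_\omega$ and to $P_\omega P_\omega^*$. Both coefficients equal the squared norm of $P_\omega$ on functions with zero mean, and $\lambda$ is ergodic. Thus
$$P_\omega^*P_\omega=P_\omega P_\omega^*=aI+(1-a)\Theta$$
with a constant $a$. If $a=0$, then $P_\omega=\Theta$.

Let $a>0$. The operator $P_\omega^*P_\omega$ corresponds to the joint law of two copies $y_1,y_1'$ of the first fibre coordinate that are independent given $(\omega,y_2)$. They coincide with probability $a$. Consider the set of points $(\omega,y_1,y_2)$ for which $y_1$ is an atom of the conditional law of the first fibre coordinate given $(\omega,y_2)$. It is invariant and has positive measure, so it has full measure. These conditional laws are therefore purely atomic. By symmetry, so are the laws of $y_2$ given $(\omega,y_1)$.

It follows that the law of $y_1'$ given $(\omega,y_1)$ is purely atomic. This law is $a\delta_{y_1}+(1-a)m$, so $a=1$. Then $P_\omega$ is a unitary Markov operator, and hence is induced by an automorphism $\sigma(\omega)$.
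\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The relative JR-property follows from (\ref{marg}) and Lemmas \ref{pair} and \ref{cube}.

Let $\nu$ be ergodic. Its pair projections are ergodic, so Lemma \ref{graph} applies to them. Write $i\sim j$ if $i=j$ or the second alternative holds for the pair $i,j$. If $i\sim j\sim l$ and $i\ne l$, then $y_l$ is a function of $(\omega,y_i)$. By Lemma \ref{pair} the projection to $i,l$ is not relatively independent, so $i\sim l$. Take the classes of $\sim$ as blocks, and apply Lemmas \ref{pair} and \ref{cube} to a set of representatives.
\end{proof}

\section{Generic extensions have shuffling cocycles}

\begin{theorem}\label{generic}
Let $S$ be free. A generic $R\in Ext(S)$ is shuffling over the self-joining $\mu$ of order $1$. If $h(S)=0$, a generic $R$ is shuffling.
\end{theorem}

Together with Theorem \ref{structure}, this gives Theorem \ref{simple} and the implication (i)$\Rightarrow$(ii) for free actions. The same construction will prove Theorem \ref{fixed}. Non-free actions are treated at the end of the section.

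\head{Definition of the open sets.} Here $S$ is arbitrary. Fix $n,k$ and a map $\iota:\{1,\dots,k\}\to\{1,\dots,n\}$, which says over which base point each fibre coordinate lies. Let $\M$ be the set of probability measures on $X^n\times Y^k$ under which each $x_i$ has law $\mu$ and each $(x_{\iota(l)},y_l)$ has law $\bar\mu$. With convergence on measurable rectangles, $\M$ is compact and metrizable. An extension $R$ acts on $X^n\times Y^k$ by $x_i\mapsto gx_i$, $y_l\mapsto C(g,x_{\iota(l)})y_l$. We denote this action by $R_g$ as well.

A \emph{test function} is a product $\phi=f(x_1,\dots,x_n)\,u(y_1,\dots,y_k)$, where $f$ is the indicator of a rectangle $A_1\times\dots\times A_n$, and $u$ is real, of finite rank, with $|u|\le1$. For a closed set $\LL\subset\M$ put
$$\UU(\LL,\phi,\eps)=\Big\{R:\ \Big|\int\phi\,d\nu\Big|<\eps\ \text{ for all $R$-invariant }\nu\in\LL\Big\}.$$

\begin{lemma}\label{open}
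The set $\UU(\LL,\phi,\eps)$ is open.
\end{lemma}

\begin{proof}
Let $\psi$ be the indicator of a rectangle. Then $\psi\circ R_g$ is a product of indicators, each depending on one $x_i$ or on one pair $(x_{\iota(l)},y_l)$. The laws of these variables do not depend on $\nu\in\M$. So, in $L_1(\nu)$ and uniformly in $\nu$, the function $\psi\circ R_g$ is continuous in $R$ and can be approximated by linear combinations of indicators of rectangles. Hence $\int\psi\circ R_g\,d\nu$ is jointly continuous in $(R,\nu)$.

Therefore the pairs $(R,\nu)$ with $\nu\in\LL$ invariant under $R$ and $|\int\phi\,d\nu|\ge\eps$ form a closed set. Since $\LL$ is compact, the projection of this set to $Ext(S)$ is closed.
\end{proof}

\begin{lemma}\label{dense}
Let $S$ be free, let $r\le n$, and let $\iota$ take values in $\{1,\dots,r\}$. Let $\lambda$ be a separated self-joining of order $r$, and let $\LL$ consist of the $\nu\in\M$ under which $(x_1,\dots,x_r)$ has law $\lambda$. Assume that

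{\rm(a)} $r=n$ or $h(S)=0$;

{\rm(b)} for some $q$, the function $u$ has rank $q$, and its average over $K_q$, acting simultaneously on the coordinates $y_l$ with $\iota(l)=1$, is identically zero.

\noindent Then $\UU(\LL,\phi,\eps)$ is dense.
\end{lemma}

Condition (b) persists when $q$ is increased. The proof has four steps.

\head{Choice of a family of nearby cocycles.} Fix a cocycle $C_0$, a finite set $F_0\subset G$ and $\delta>0$. The orbit relation of $S$ is, modulo a null set, an increasing union of finite measurable equivalence relations \cite{OW}. So it has a measurable subrelation $\mathcal E$, with classes of size at most some $M$, such that
$$\mu\{x:\ (x,gx)\in\mathcal E\text{ for all }g\in F_0\}>1-\delta .$$
Let $s(x)$ be a measurably chosen representative of the class of $x$. Put $J_0(x)=C_0(g,s(x))$, where $g$ is the unique element with $g\,s(x)=x$. Then $C_0(g,x)=J_0(gx)J_0(x)^{-1}$ whenever $(x,gx)\in\mathcal E$.

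Approximate $J_0$ in measure by a map $J:X\to K_q$, increasing $q$ if necessary. For a measurable $\beta:X\to K_q$ that is constant on $\mathcal E$-classes, put
$$C_\beta(g,x)=J(gx)\,\beta(gx)\,\beta(x)^{-1}J(x)^{-1}.$$
When $(x,gx)\in\mathcal E$, this equals $J(gx)J(x)^{-1}$. Hence $F_0$, $\delta$ and $J$ can be chosen so that \emph{all} the cocycles $C_\beta$ lie in a prescribed neighbourhood of $C_0$. From now on $\mathcal E$, $M$, $J$ and $q$ are fixed.

\head{Counting names.} Write $f=f_1(x_1,\dots,x_r)f_2(x_{r+1},\dots,x_n)$, with $f_2=1$ if $r=n$. We claim that there are a finite set $F\subset G$ and a set of words $\mathcal N\subset\{0,1\}^F$ such that
\begin{equation}\label{names}
\nu\big\{(f_2(gx_{r+1},\dots,gx_n))_{g\in F}\notin\mathcal N\big\}\le\eps/4\quad\text{for all }\nu\in\M,
\end{equation}
\begin{equation}\label{count}
2^{qk+1}\,|\mathcal N|\,\exp\Big(-\frac{\eps^2|F|}{32M}\Big)<\eps/4 .
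\end{equation}
If $r=n$, one word suffices and any large $F$ will do.

Otherwise let $\xi$ be the partition generated by $A_{r+1},\dots,A_n$, and let $\xi^F=\bigvee_{g\in F}g^{-1}\xi$. By Markov's inequality, the atoms of $\xi^F$ of measure at least $\exp(-4nH(\xi^F)/\eps)$ cover $X$ up to measure $\eps/(4n)$. The word in (\ref{names}) is determined by the atoms containing $x_{r+1},\dots,x_n$. So (\ref{names}) holds with $\log|\mathcal N|\le4n^2H(\xi^F)/\eps$. Along a F\o lner sequence this is $o(|F|)$, because $h(S)=0$. This gives (\ref{count}).

\head{Random choice of the cocycle.} Choose a finite partition $\eta$ of $X$ so fine that the following holds on a set $D\subset X^r$ with $\lambda(D)>1-\eps/4$: distinct points among the $s(gx_i)$, $g\in F$, $i\le r$, lie in distinct atoms of $\eta$. We may assume that for points of $D$ the orbits of the $x_i$ are free and pairwise distinct. Label the atoms of $\eta$ by independent uniformly distributed elements of $K_q$, and let $\beta(x)$ be the label of the atom containing $s(x)$.

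For $\omega=(x_1,\dots,x_r)$, $\alpha\in\mathcal N$ and $w\in Y^k$ put
$$\Sigma(\omega,\alpha,w)=\frac1{|F|}\sum_{g\in F}\alpha_g\,f_1(g\omega)\;u\Big(\big(J(gx_{\iota(l)})\,\beta(gx_{\iota(l)})\,w_l\big)_{l\le k}\Big).$$
Fix $\omega\in D$, $\alpha$ and $w$, and condition on the values $\beta(gx_i)$, $g\in F$, $2\le i\le r$. Group the terms according to the $\mathcal E$-class of $gx_1$. By freeness, each group has at most $M$ terms. The values of $\beta$ on these classes remain independent and uniform after the conditioning. Each term has mean zero by (b), since $J(gx_1)\beta(gx_1)$ is uniform on $K_q$. The squares of the group sizes sum to at most $M|F|$, so Hoeffding's inequality gives
$$\mathbf P\big(|\Sigma(\omega,\alpha,w)|>\eps/4\big)\le2\exp\Big(-\frac{\eps^2|F|}{32M}\Big).$$
As a function of $w$, the sum $\Sigma$ has rank $q$, so only $2^{qk}$ values of $w$ need be considered. By (\ref{count}) and the union bound, the expectation of $\max_{\alpha,w}|\Sigma(\omega,\alpha,w)|$ is less than $\eps/2$ for $\omega\in D$. Also $|\Sigma|\le1$ everywhere. Hence there is a choice of labels for which
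\begin{equation}\label{small}
\int\max_{\alpha\in\mathcal N,\ w\in Y^k}|\Sigma(\omega,\alpha,w)|\,d\lambda(\omega)<3\eps/4 .
\end{equation}

\head{Completion of the proof of Lemma \ref{dense}.} Let $R$ be the extension with this cocycle $C_\beta$, and let $\nu\in\LL$ be $R$-invariant. Then
$$\int\phi\,d\nu=\int\frac1{|F|}\sum_{g\in F}\phi\circ R_g\,d\nu .$$
Outside the set in (\ref{names}), the integrand on the right is $\Sigma(\omega,\alpha,w)$ with
$$\alpha_g=f_2(gx_{r+1},\dots,gx_n),\qquad w_l=\beta(x_{\iota(l)})^{-1}J(x_{\iota(l)})^{-1}y_l .$$
By (\ref{names}) and (\ref{small}), $|\int\phi\,d\nu|<\eps$. The lemma is proved.

\medskip
Below, the sets $A_i$ range over a countable algebra generating $\B$, and $\eps$ ranges over the numbers $1/j$. All intersections are therefore countable.

\begin{proof}[Proof of Theorem \ref{generic}]
Take $r=1$, $\iota\equiv1$ and $\lambda=\mu$, so that $\LL=\M$. Take $u=v-v\circ\kappa$, where $v$ is the indicator of a cylinder in $Y^k$ and $\kappa\in K$. Condition (b) holds for large $q$. Condition (a) holds for $n=1$, and for all $n$ if $h(S)=0$.

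Intersect the open dense sets $\UU(\M,fu,\eps)$ over these $n$ and all $k,f,v,\kappa,\eps$. For $R$ in the intersection, every $R$-invariant $\nu\in\M$ satisfies $\int fv\,d\nu=\int f\,(v\circ\kappa)\,d\nu$. So almost all its conditional measures are $K$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Take $r=k=n$ and $\iota(l)=l$, and let $u$ range over the nontrivial characters of the group $Y^n$. Each is a product $u_1(y_1)\cdots u_n(y_n)$ in which some factor has zero mean. After renumbering the coordinates, (b) holds. So for a generic $R$, every self-joining $\nu$ with base $\lambda$ satisfies $\int fu\,d\nu=0$ for all $f$ and $u$. This means that $\nu=\lambda\otimes m^n$.
\end{proof}

\head{Non-free actions: completion of the proof of Theorem \ref{main}.} Let $S$ be any action with $h(S)=0$. Take $k=n$ and $\iota(l)=l$, and let $\LL$ be the closed set of $\nu\in\M$ all of whose pair projections are relatively independent. The extensions with the relative JR-property form the intersection of the open sets $\UU(\LL,fu,\eps)$, where $u$ ranges over the nontrivial characters of $Y^n$. It remains to show that each of these sets is dense.

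The group $G$ has a free action of zero topological entropy on a compact metric space $W$ \cite{DHZ}. Give $W$ an invariant measure. The product action $S'$ on $X\times W$ is free and has zero entropy. Given $R\in Ext(S)$, let $R'\in Ext(S')$ have the same cocycle $C(g,x)$. By the free case, there are $R^{(p)}\in Ext(S')$ with the relative JR-property such that $R^{(p)}\to R'$.

Choose measure space isomorphisms $\psi_p:W\times Y\to Y$ that keep the first $p$ digits of $y$. Put
$$\Psi_p(x,w,y)=(x,\psi_p(w,y)),\qquad \tilde R^{(p)}=\Psi_pR^{(p)}\Psi_p^{-1}\in Ext(S).$$
Let $\pi(x,w,y)=(x,y)$. For every measurable $B\subset Z$ we have $\Psi_p^{-1}B\to\pi^{-1}B$ in measure, with equality when $B$ has rank $p$. So both $\Psi_p^{-1}\tilde R^{(p)}_gB=R^{(p)}_g\Psi_p^{-1}B$ and $\Psi_p^{-1}R_gB$ tend to $R'_g\pi^{-1}B=\pi^{-1}R_gB$. Thus $\tilde R^{(p)}\to R$.

Let $p$ exceed the rank of $u$, and let $\nu\in\LL$ be invariant under $\tilde R^{(p)}$. Pull it back by $\Psi_p$ to a self-joining of $R^{(p)}$. In this joining, for $i\ne j$, the three pairs $(x_i,x_j)$, $(w_i,y_i)$, $(w_j,y_j)$ are independent, and $w_i$ is independent of $y_i$ for every $i$. So its pair projections are relatively independent over $X\times W$, and hence so is the whole joining. Since $\psi_p$ keeps the digits on which $u$ depends, $\int fu\,d\nu=0$. Thus $\tilde R^{(p)}\in\UU(\LL,fu,\eps)$, and Theorem \ref{main} is proved.

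\head{Remarks on Theorem \ref{simple}.} Freeness cannot be dropped there. Over a one-point base the conclusion would make a generic automorphism simple, which is false \cite{A}. Nor need the maps $\sigma_{ij}$ come from powers of $R$. A generic extension of a rigid aperiodic ergodic automorphism is rigid \cite{R2}, so its centralizer is uncountable.

\section{Multiple mixing, factors and roots}

\begin{theorem}\label{mixing}
For free actions of a countably infinite abelian group, mixing of any given multiplicity $k$ is stable.
\end{theorem}

\begin{proof}
The self-joining $\mu^{k+1}$ is separated. Let $R$ satisfy the conclusion of Theorem \ref{fixed} for it. Consider the measures
$$B_0\times\dots\times B_k\mapsto\bar\mu(R_{g_0}B_0\cap\dots\cap R_{g_k}B_k)$$
as all differences $g_i-g_j$, $i\ne j$, tend to infinity. They are self-joinings because $G$ is abelian. Each limit point has base $\mu^{k+1}$ by the mixing of $S$, and so equals $\bar\mu^{k+1}$.
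\end{proof}

This deduction is the one Benzoni \cite{B} gives for confined extensions. For $G=\Z$ the theorem also follows from the stability of mixing \cite{R2} and the recently announced solution of Rokhlin's problem \cite{OAI}, which we do not use. For $\Z^2$ no such reduction is possible, since mixing does not imply multiple mixing \cite{Led}.

\begin{theorem}\label{factors}
Let $S$ be an aperiodic ergodic automorphism. A generic $R\in Ext(S)$ has the following properties.

{\rm(a)} There is no factor strictly between $S$ and $R$.

{\rm(b)} If $S$ has at most countably many factors, then the factors of $R$ are those of $S$ and $R$ itself.

{\rm(c)} If $h(S)=0$ and $S$ has at most countably many roots, then $R$ has no root of any degree $p\ge2$.
\end{theorem}

Part (a) answers a question from \cite{R2}, and parts (b) and (c) answer questions from \cite{R1}. A generic extension of a prime automorphism has exactly one nontrivial proper factor. In general, $n$ nontrivial factors become $n+1$, and not the $2n$ asked about in \cite{R1}; iteration gives examples for every $n$. An irrational rotation has exactly $p$ roots of each degree $p$, while its generic extension has no roots.

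\begin{proof}
We regard $\B$ as a factor of $R$ and write $\E_\F$ for conditional expectation onto a factor $\F$.

(a) Let $R$ be shuffling over $\mu$, and let $\F\supset\B$. The relatively independent square of $\bar\mu$ over $\F$ is an invariant measure on $X\times Y^2$. By Lemma \ref{Kinv} and the ergodicity of $S$, we have $\E_\F=aI+(1-a)\E_\B$ with a constant $a$. Since $\E_\F$ is a projection, $a=0$ or $a=1$.

(b) Here $h(S)=0$, since otherwise $S$ would have Bernoulli factors of a continuum of different entropies. For a factor $\F_0\subsetneq\B$, let $\lambda(\F_0)$ be the relatively independent square of $\mu$ over $\F_0$, conditioned on the invariant event $x_1\ne x_2$. This event has positive measure, and $\lambda(\F_0)$ is a self-joining by ergodicity.

This self-joining is separated. Indeed, suppose that $x_2=S^jx_1$ with positive probability for some $j\ne0$. Then the ergodic factor $\F_0$ has a set of periodic points of positive measure, so it is finite. But then $\lambda(\F_0)\ll\mu^2$, and the graph of $S^j$ is a null set, a contradiction.

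A generic $R$ is shuffling and satisfies the conclusion of Theorem \ref{fixed} for each of the countably many $\lambda(\F_0)$. Let $\F$ be a factor of such an $R$, put $\F_0=\F\cap\B$, and let $\nu$ be the relatively independent square of $\bar\mu$ over $\F$. If $\F_0=\B$, apply (a).

Suppose that $\F_0\ne\B$. By (\ref{marg}), for $f\in L_2(\mu)$ the function $\E_\F f=\E_\nu(f(x_2)\mid x_1,y_1)$ depends only on $x_1$. So it equals $\E_{\F_0}f$, and the base of $\nu$ is the relatively independent square of $\mu$ over $\F_0$. Condition $\nu$ on $x_1\ne x_2$. By (\ref{marg}) the result is a self-joining of $R$ with base $\lambda(\F_0)$, so it equals $\lambda(\F_0)\otimes m^2$. Every $\F$-measurable function $v$ satisfies $v(x_1,y_1)=v(x_2,y_2)$ almost everywhere for this measure. As $y_1$ is independent of $(x_1,x_2,y_2)$, the function $v$ does not depend on $y$. Thus $\F\subset\B$.

(c) Let $T_0^p=S$ with $p\ge2$. The set $\{x:T_0x=S^jx\}$ is $S$-invariant. It is null, since otherwise $S^{jp-1}=Id$. So the graph joining of $T_0$ is separated. A generic $R$ is shuffling and satisfies the conclusion of Theorem \ref{fixed} for all these graph joinings.

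Suppose that $T^p=R$. In the graph joining of $T$, the point $x_2$ is a function of $(x_1,y_1)$. By (\ref{marg}) it is a function of $x_1$ alone. So $T$ projects to a root $T_0$ of $S$, and the graph joining of $T$ lies over that of $T_0$. It must then be relatively independent, which is impossible for a graph.
\end{proof}

\head{Beyond amenable groups.} Some restriction on the group is necessary. Suppose that it has Kazhdan's property (T). For $R$ close to $S\times Id$, a fixed nontrivial character of $Y$ is an almost invariant vector in $L_2(\bar\mu)\ominus L_2(\mu)$, so this space contains a nonzero invariant vector. The joining of the first kind in \S2 then shows that an open set of extensions has neither the JR-property nor its relative version.

On the other hand, Theorem \ref{fixed} extends to a free product $G*H$ with any countable group $H$, and in particular to free groups. Indeed, $Ext(S)=Ext(S|_G)\times Ext(S|_H)$, and every joining is a joining for $G$. So all the properties $S(r,n)$ are stable for free actions of these groups.

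We do not decide the case of an arbitrary group without property (T). Nor do we answer the question of del Junco and Rudolph, whether every weakly mixing automorphism of zero entropy has the JR-property. Theorem \ref{main} shows only that a generic extension never adds to the pairwise independent self-joinings of a zero entropy base.

\end{document}
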